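\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\operatorname{\mathsf P}}
\newcommand{\E}{\operatorname{\mathsf E}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\ii}[1]{\mathbf I\{#1\}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\tPi}{\tilde\Pi}
\newcommand{\bPhi}{\overline\Phi}
\newcommand{\F}{\mathcal F_+^3}
\newcommand{\Sums}{\mathcal S}

\begin{document}

\title{Exact tail bounds in the Bennett--Hoeffding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a sum $S$ of independent random variables that are bounded from above, with nonpositive means and with given bounds on the sums of their second and positive-part third moments. Pinelis proved that $\E f(S)\le\E f(\eta)$ for a certain Gaussian--Poisson variable $\eta$ whenever $f$ and $f''$ are nondecreasing and convex. We extend this comparison to the indicators of all half-lines $[x,\infty)$ with $x$ beyond a threshold. For such $x$, the supremum of $\PP(S\ge x)$ is therefore exactly $\PP(\eta\ge x)$. The threshold is found for all values of the parameters, up to an absolute constant factor in the conjugate variable. For moderate deviations, where the comparison can fail, we find the order of the largest relative excess.
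\end{abstract}

\tableofcontents

\section{Introduction}

Let $X_1,\dots,X_n$ be independent random variables (r.v.'s), and let $S:=X_1+\dots+X_n$. Fix positive numbers $\si,y,\beta$ with $\vp:=\beta/(\si^2y)<1$, and suppose that
\begin{equation}\label{cond}
\sum_i\E X_i^2\le\si^2,\qquad\sum_i\E(X_i)_+^3\le\beta,\qquad\E X_i\le0,\qquad X_i\le y\ \text{ a.s.}
\end{equation}
for all $i$. Write $\Sums$ for the set of all such sums, with $n$ arbitrary. Inequalities of the Bennett--Hoeffding type are upper bounds on
\[
Q(x):=\sup_{S\in\Sums}\PP(S\ge x).
\]

Bennett \cite{bennett} and Hoeffding \cite{hoeff} bounded $Q$ by means of exponential moments, without using $\beta$. The exact bound on the exponential moments under \eqref{cond} is due to Pinelis and Utev \cite{PU}. To state it, let $\Ga_{a^2}$ be a centered normal r.v.\ with variance $a^2$, let $\Pi_\theta$ be an independent Poisson r.v.\ with mean $\theta$, and let $\tPi_\theta:=\Pi_\theta-\theta$. Put
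\[
a^2:=(1-\vp)\si^2,\qquad\theta:=\vp\si^2/y^2,\qquad\eta:=\Ga_{a^2}+y\tPi_\theta,
\]
\[
K(\la):=\ln\E e^{\la\eta}=a^2\la^2/2+\theta(e^{\la y}-1-\la y).
\]
Then $\E e^{\la S}\le e^{K(\la)}$ for $\la>0$. Hence, for $x>0$,
\[
Q(x)\le\PU(x):=e^{K(\la_x)-\la_xx},\qquad\text{where }K'(\la_x)=x.
\]

Exponential bounds overestimate tails by an unbounded factor. One remedy, which goes back to Eaton \cite{eaton}, is to compare $\E f(S)$ over a larger class of functions $f$. Bentkus \cite{bentkus} did this in the setting without $\beta$. Under \eqref{cond}, the strongest result of this kind is the following one, in which $\F$ is the class of all $f\in C^2(\mathbb R)$ such that $f$ and $f''$ are nondecreasing and convex.

\begin{theorem}[{Pinelis \cite[Theorem 2.1]{pin}}]\label{th:pin}
$\E f(S)\le\E f(\eta)$ for all $S\in\Sums$ and $f\in\F$.
\end{theorem}

From this it is deduced in \cite{pin} that
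\begin{equation}\label{old}
Q(x)\le\inf_{t<x}\frac{\E(\eta-t)_+^3}{(x-t)^3}\le\frac{2e^3}9\,\PP^{\mathsf{LC}}(\eta\ge x),
\end{equation}
where $\PP^{\mathsf{LC}}$ is the least log-concave majorant of the tail. It is also shown there that the functions $(\cdot-t)_+^p$, $t\in\mathbb R$, cannot be added to $\F$ for any $p\in(0,3)$.

Later work includes martingale versions of Bentkus's bound \cite{kuch} and exponential bounds with higher moments \cite{light,BBT}. Closer to the present paper are results obtained by exponential tilting combined with the Berry--Esseen inequality. Following Talagrand \cite{tal}, Fan, Grama and Liu \cite{FGL} found the factor missing in the exponential bound up to $1+o(1)$, provided that $\E|X_i|^3\le B\E X_i^2$ and $x=o(\si^2/B)$. For normalized Rademacher sums, Pinelis \cite{pin-rad} obtained the bound $(1+C/x)\bPhi(x)$, where $\bPhi$ is the standard normal tail. None of these results determines $Q(x)$.

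Since $\eta$ is a limit of members of $\Sums$, one has $Q(x)\ge\PP(\eta\ge x)$. So the best one could hope for is that Theorem~\ref{th:pin} holds for indicators of half-lines. We show that it does hold for all half-lines that start beyond a threshold, and that the threshold cannot be substantially lowered.

We use tilting, as in \cite{tal,FGL,pin-rad}. The additional point is that every error of approximation is bounded by a small multiple of the amount by which $\ln\E e^{\la S}$ falls short of $K(\la)$, or of a similar deficit. The errors are then absorbed completely, and no remainder term is left.

\section{Statements of the main results}

Let
\[
\la_*:=\frac1y\max\Big\{\Big(\frac ya\Big)^2,\Big(\frac ya\Big)^{2/3}\Big\},
\]
and note that $K'(\la)=a^2\la+\theta y(e^{\la y}-1)$ is increasing.

\begin{theorem}\label{th:main}
There is an absolute constant $C_1$ such that, for all $\si,y,\beta$ as above,
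\begin{equation}\label{main}
Q(x)=\PP(\eta\ge x)\qquad\text{for all }x\ge x_0:=K'(C_1\la_*).
\end{equation}
Consequently, $\E f(S)\le\E f(\eta)$ for all $S\in\Sums$ and all $f=f_1+f_2$, where $f_1\in\F$ and $f_2$ is any nondecreasing function that vanishes on $(-\infty,x_0)$.
\end{theorem}

The hypotheses are the same as in Theorem~\ref{th:pin}. All proofs are in Section~\ref{proofs}. The threshold is optimal for every choice of the parameters, apart from the value of $C_1$:

\begin{proposition}\label{prop:sharp}
There is an absolute constant $c_1>0$ such that, for all $\si,y,\beta$ as above, one has $Q(x)>\PP(\eta\ge x)$ for some $x\ge K'(c_1\la_*)$.
\end{proposition}

When $y$ is small compared with $a$, the threshold $x_0$ is much larger than $\si$. The next result covers the zone in between.

\begin{theorem}\label{th:moder}
There are absolute constants $C,C_2,c_2>0$ such that
\[
Q(x)\le\Big(1+C\,\frac{\beta x}{\si^4}\Big)\PP(\eta\ge x)\qquad\text{whenever }C_2\si\le x\le c_2\si^2/y.
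\]
\end{theorem}

\begin{corollary}\label{cor}
There are absolute constants $C,c,c_3>0$ such that, if $y\le c_3a$, then
\[
1+c\,\vp\Big(\frac ya\Big)^{2/3}\le\sup_{x\ge C_2\si}\frac{Q(x)}{\PP(\eta\ge x)}\le1+C\vp\Big(\frac ya\Big)^{2/3}.
\]
\end{corollary}

A restriction of the form $x\ge C_2\si$ is needed here, because $Q(x)\ge e^{-x^2/\si^2}$ for all $x>0$; see \eqref{neg}.

We have not computed the absolute constants, and we do not determine $Q(x)$ exactly for $x<x_0$. The proofs use independence, and nothing is claimed for martingales.

\section{Computation and comparison of the bounds}

The exact bound requires no optimization:
\[
\PP(\eta\ge x)=\sum_{k\ge0}\pi_k(\theta)\,\bPhi\Big(\frac{x-y(k-\theta)}a\Big),\qquad\pi_k(\theta):=e^{-\theta}\frac{\theta^k}{k!}.
\]
For $x\ge x_0$ it is strictly smaller than the middle term of \eqref{old}, since $\eta$ has a positive density. It is smaller than the last term of \eqref{old} by a factor of at least $2e^3/9=4.46\ldots$.

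If $y\ge a$, then $x_0=C_1y+\theta y(e^{C_1y^2/a^2}-1)$. If $y\le a$, then $x_0$ is of the order of $\si^2(a^2y)^{-1/3}$. Two special cases, both with $\vp\le1/2$, may be noted.
\begin{enumerate}[(i)]
\item If $y$ is of the order of $\si$, as in the applications to nonuniform Berry--Esseen bounds mentioned in \cite{pin}, then $x_0$ is of the order of $\si$.
\item If $y/\si$ is of the order of $n^{-1/2}$, then $x_0$ is of the order of $n^{1/6}\si$. For large $n$, Corollary~\ref{cor} gives $Q(x)\le(1+O(n^{-1/3}))\PP(\eta\ge x)$ uniformly in $x\ge C_2\si$.
\end{enumerate}

\section{Proofs}\label{proofs}

Subsection~\ref{sub1} states the lemmas and derives the results from them. The lemmas are proved in Subsection~\ref{sub2}.

\subsection{Lemmas, and proofs of the main results}\label{sub1}

By rescaling, let $y=1$, so that $\theta=\beta$ and $\si^2=a^2+\theta$. In proving upper bounds we assume that $\E X_i=0$. Indeed, if $\E X_i<0$, we can multiply the negative part of $X_i$ by a suitable factor in $[0,1)$; this preserves \eqref{cond} and does not decrease $S$.

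The letters $C,c$ denote positive constants that may change from line to line, and $A\lesssim B$ means $A\le CB$. These constants may depend on the numbers $a_0,D_0,M$ introduced below, each of which is eventually fixed as an absolute constant.

Given $x>0$, put
\[
\la:=\la_x,\quad\La:=1\wedge\la,\quad\mu:=\theta e^\la,\quad s^2:=a^2+\mu,\quad\chi_\nu(u):=e^{-\nu u}\ii{u\ge0},
\]
\[
\Xi(z):=e^{-K(z)}\E e^{zS}\quad(\operatorname{Re}z>0),\qquad D:=-\ln\Xi(\la).
\]
Let $\hat S+x$ have the tilted law $e^{\la u}\PP(S\in du)/\E e^{\la S}$, and define $\hat\eta$ from $\eta$ in the same way. Then
\begin{equation}\label{tilt}
\PP(S\ge x)=\PU(x)\,e^{-D}\E\chi_\la(\hat S),\qquad\PP(\eta\ge x)=\PU(x)\E\chi_\la(\hat\eta).
\end{equation}
The r.v.\ $\hat\eta$ is distributed as $\Ga_{a^2}+\tPi_\mu$. The characteristic functions $\phi$ of $\hat S$ and $\psi$ of $\hat\eta$ satisfy
\begin{equation}\label{cf}
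\phi(t)=\psi(t)\,e^D\,\Xi(\la+it),\qquad|\psi(t)|=e^{-a^2t^2/2-\mu(1-\cos t)}.
\end{equation}

\begin{lemma}\label{lem:lim}
Let $\xi=\Ga_{v}+\sum_jh_j\tPi_{m_j}$ be a finite sum of independent terms, with $h_j\le1$, $v+\sum m_jh_j^2\le\si^2$ and $\sum m_j(h_j)_+^3\le\theta$. Then $\PP(\xi>u)\le Q(u)$ for all $u$.
\end{lemma}

Taking $\xi=\eta$ gives $Q(u)\ge\PP(\eta\ge u)$. Taking $\xi=-(\si/t)\tPi_{t^2}$ and letting $t\downarrow u/\si$ gives
\begin{equation}\label{neg}
Q(u)\ge e^{-u^2/\si^2}\qquad(u>0).
\end{equation}

\begin{lemma}\label{lem:dens}
\begin{enumerate}[(i)]
\item If $a\ge a_0>0$, then the density $p$ of $\hat\eta$ satisfies $p\lesssim1/s$ on $\mathbb R$ and $p\gtrsim1/s$ on $[0,3s]$.
\item For $b>0$ and $m\ge0$ one has $\int_{\mathbb R}e^{-b^2t^2-m(1-\cos t)}dt\lesssim(1+1/b)/\sqrt{b^2+m}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:smooth}
For every $T>0$,
\begin{align}
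\E\chi_\la(\hat S)&\le\Big(\frac1\la+\frac{2\pi}T\Big)\int_{-T}^T|\phi|,\label{sm1}\\
\E\chi_\la(\hat S)&\le\E\chi_\la(\hat\eta)+\frac{2\pi}T\sup p+\Big(\frac1\la+\frac{2\pi}T\Big)\int_{-T}^T|\phi-\psi|.\label{sm2}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:BE}
Let $Y$ be a sum of independent r.v.'s whose third absolute central moments add up to $L$. Let $G$ be a normal r.v.\ with variance $b^2$, where $b\nu\ge1$. Then
\[
|\E\chi_\nu(Y)-\E\chi_\nu(G)|\lesssim\frac{\nu|\E Y-\E G|+\nu^2|\operatorname{Var}Y-b^2|}{(b\nu)^2}+\frac L{b^3}.
\]
\end{lemma}

The next lemma says that $D$ controls the distance between the two Laplace transforms.

\begin{lemma}\label{lem:Xi}
One has $D>0$ and $\sum_i\E|X_i|^3e^{\la X_i}\ii{X_i<0}\lesssim D/\la^3$. Moreover:
\begin{enumerate}[(i)]
\item If $D\ge1$, and if $a\ge1$ or $\la\le1$, then $\E\chi_\la(\hat S)\lesssim D/(\la s)$.
\item If $D\le D_0$, then $|\Xi(z)-1|\lesssim D$ on the disc $|z-\la|\le\La/2$.
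\item If $D\le D_0$, then $|\Xi(z)-1|\le e^{CD\omega}-1$ on the line $\operatorname{Re}z=\la$, where $\omega:=\min\{|z/\la|^4,|z/\la|^3/\La\}$.
\end{enumerate}
\end{lemma}

These lemmas suffice when $a$ is large. For bounded $a$ the lattice structure of $\Pi_\theta$ remains visible, and we count the large summands separately. In the following notation and in Lemma~\ref{lem:term}, assume that
\begin{equation}\label{reg2}
a^2\le M,\qquad a^2\la\ge C_1,
\end{equation}
where $C_1$ is large enough, depending on $M$. Then $\la$ and $a\la$ are as large as we wish.

Remove all $X_i$ with $\E(X_i)_+^3>e^{-0.6\la}$, and let $N_0$ be their number. With $i$ running over the remaining indices, put
\begin{gather*}
v_0:=\si^2-\sum\E X_i^2,\qquad b_0:=\theta-\sum\E(X_i)_+^3,\qquad p_i:=\PP(X_i>\tfrac12),\\
n_i:=\E(|\la X_i|^2\wedge|\la X_i|^3)\ii{X_i<0},\qquad g_i:=\E X_i^3\ii{0<X_i\le\tfrac12}.
\end{gather*}
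Departures from the extremal configuration are measured by
\begin{gather*}
d_0:=\la^2v_0+\sum n_i,\qquad d_2(u):=\sum(up_i)\wedge(up_i)^2,\\
d_1:=b_0+\sum g_i+\sum\E\big(1\wedge\la(1-X_i)\big)\ii{X_i>\tfrac12},\\
d':=e^\la d_1+d_2(e^\la),\qquad d:=d_0+d',\\
D_k^\circ:=d_0+\frac k\theta\,d_1,\qquad D_k:=D_k^\circ+d_2\Big(\frac{(k-1)_+}\theta\Big)\qquad(k=0,1,\dots).
\end{gather*}
Since $\sum p_i\le8\theta$, we have $d_1\lesssim\theta$ and $d'\lesssim\mu$.

Let $P_k$ be the probability that $N_0+\sum X_i\ge x$ and exactly $k$ of the remaining $X_i$ exceed $\frac12$. Let $w_k:=x+\theta-k=a^2\la+\mu-k$, and let $\nu_k$ be the point of $[0.9\la,1.1\la]$ nearest to $w_k/a^2$. Finally, put
\[
P_k^*:=\pi_k(\theta)\bPhi(w_k/a),\qquad\tau_k:=\frac{\pi_k(\theta)}{a\la}\,e^{a^2\nu_k^2/2-\nu_kw_k},\qquad\ell_k:=e^{-\la/100}\Big(1+\frac k\mu\Big).
\]
Each removed summand is at most $1$, so $\PP(S\ge x)\le\sum P_k$. Also, $\PP(\eta\ge x)=\sum P_k^*$.

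\begin{lemma}\label{lem:term}
Under \eqref{reg2}, for all $k\ge0$,
\[
P_k\le e^{-cD_k+\ell_kd'}\Big(P_k^*+\frac C{a\la}\,\tau_kD_k^\circ+\tau_k\ell_kd\Big).
\]
\end{lemma}

The last lemma provides lower bounds.

\begin{lemma}\label{lem:latt}
For each $a_0>0$ there is $c_4\in(0,a_0^{2/3}]$ with the following property. If $a\ge a_0$ and $1/\si\le\la\le c_4a^{-2/3}$, then $Q(u)>(1+c_4\vp\la)\PP(\eta\ge u)$ for some $u>K'(\la)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The second assertion follows from \eqref{main} and Theorem~\ref{th:pin}, because $\E f_2(S)=\int_0^\infty\PP(f_2(S)>t)\,dt$ and $\eta$ has no atoms. By Lemma~\ref{lem:lim}, it remains to show that $\PP(S\ge x)\le\PP(\eta\ge x)$ when $\la\ge C_1\max(a^{-2},a^{-2/3})$. We choose $D_0$ first, then $M\ge1$, and then $C_1\ge M$.

\emph{Case 1: $a^2\ge M$.} Here $a^2\La^3\ge M$. Put $J:=\E\chi_\la(\hat\eta)$. By Lemma~\ref{lem:dens}(i) with $a_0=1$, we have $J\gtrsim1/(\la s)$. In view of \eqref{tilt}, we must show that $\E\chi_\la(\hat S)\le e^DJ$. By Lemma~\ref{lem:Xi}(i), this is true if $D$ exceeds a suitable absolute constant $D_0$.

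Let $D\le D_0$, and take $T:=c\,a^2\la^3\La/D$ with $c$ small. Write $z=\la+it$. For $|t|\le\la$ we have $\omega\le4$, and for $|t|\ge\la$ we have $\omega\lesssim|t|^3/(\la^3\La)$. So the exponent $CD\omega$ in Lemma~\ref{lem:Xi}(iii) is at most $O(1)+a^2t^2/4$ for $|t|\le T$. Also, $\omega\le(1+|t|/\La)^4$.

Use Lemma~\ref{lem:Xi}(iii) for $|t|\ge\La/4$, and Lemma~\ref{lem:Xi}(ii) with Cauchy's estimate for $|t|\le\La/4$. This gives
\[
|\Xi(\la+it)-\Xi(\la)|\lesssim D\Big(\frac{|t|}\La+\frac{t^4}{\La^4}\Big)e^{a^2t^2/4}\lesssim\frac D{a\La}\,e^{3a^2t^2/8}\qquad(|t|\le T).
\]
By \eqref{cf} and Lemma~\ref{lem:dens}(ii), $\int_{-T}^T|\phi-\psi|\lesssim D/(a\La s)$. Since $a\La\ge\sqrt M$ and $\la/T\lesssim D/M$, inequality \eqref{sm2} yields
\[
\E\chi_\la(\hat S)\le J+\frac{CD}{\la s\sqrt M}\le(1+D)J\le e^DJ,
\]
provided that $M$ is large enough.

\emph{Case 2: $a^2<M$.} Now \eqref{reg2} holds. Call $k$ \emph{near} if $|k-\mu|\le a^2\la/10$, that is, if $\nu_k=w_k/a^2$; otherwise call it \emph{far}. We may assume that all $k$ with $|k-\mu|\le2$ are near. Substituting $\nu_k=\la-\rho$ gives
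\begin{equation}\label{tau}
\tau_k=\frac{\PU(x)}{a\la}\,\pi_k(\mu)\,e^{-\Psi(k-\mu)},\qquad\Psi(j):=\max_{|\rho|\le\la/10}\Big(\rho j-\frac{a^2\rho^2}2\Big).
\end{equation}
With $j=k-\mu$, we have $\Psi(j)=j^2/(2a^2)$ for near $k$, and $\Psi(j)\ge\la|j|/20$ for far $k$.

For all $k$ we have $P_k^*\lesssim\tau_k$, because
\begin{equation}\label{gauss}
\bPhi(w/a)=e^{a^2\nu^2/2-\nu w}\E\chi_\nu(\Ga_{a^2}+a^2\nu-w)
\end{equation}
and the last expectation is at most $1/(a\nu)$. For near $k$ we also have $P_k^*\gtrsim\tau_k$, by the usual lower bound on Mills' ratio.

Put $q:=1\wedge((k-1)_+/\mu)$. Then $D_k\ge d_0+q^2d'$ and $1-q^2\le2(1+|k-\mu|)/\mu$. Since $d'\lesssim\mu$, it follows that
\[
D_k\ge d-C(1+|k-\mu|),\qquad\ell_kd'\le2e^{-\la/100}d+C|k-\mu|.
\]
Insert $e^{\ell_kd'}\le1+\ell_kd\,e^{\ell_kd'}$ into Lemma~\ref{lem:term}. The last display then gives
\begin{align*}
P_k&\le e^{-cD_k}\Big(P_k^*+\frac C{a\la}\tau_kD_k^\circ\Big)+C\tau_k\ell_kd\,(1+D_k)e^{-cD_k+\ell_kd'}\\
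&\le e^{-cD_k}\Big(P_k^*+\frac C{a\la}\tau_kD_k^\circ\Big)+C\tau_k\ell_k(1\wedge d)\,e^{C|k-\mu|}.
\end{align*}
For near $k$, the first term on the right is at most $P_k^*e^{-cD_k/2}$, since $a\la$ is large. Hence it is at most $P_k^*-c\,\tau_k(1\wedge D_k)$. For far $k$, it is at most $P_k^*+C\tau_k(1+k/\mu)(1\wedge d)$, since $D_k^\circ\le D_k$ and $D_k^\circ\le(1+k/\mu)d$.

Let $\tau:=\frac{\PU(x)}{a\la}\max_k\pi_k(\mu)$. Since $k\pi_k(\mu)/\mu=\pi_{k-1}(\mu)$, formula \eqref{tau} gives $(1+k/\mu)\tau_k\le2\tau e^{-\Psi(k-\mu)}$. Moreover,
\[
\sum_ke^{-\Psi(k-\mu)+C|k-\mu|}\lesssim1,\qquad\sum_{k\text{ far}}e^{-\Psi(k-\mu)}\lesssim e^{-\la/20}.
\]
Therefore,
\begin{equation}\label{sum}
\sum_k(P_k-P_k^*)\le C\tau e^{-\la/100}(1\wedge d)-c\sum_{k\text{ near}}\tau_k(1\wedge D_k).
\end{equation}

We claim that the last sum is $\gtrsim\tau e^{-2/a^2}(1\wedge d)$. If $\mu\ge1$, the term with $k=\lceil\mu\rceil+1$ suffices, because $D_k\ge d$ for this $k$. If $\mu<1$, use $k=0,1,2$. For these, $\tau_k\gtrsim\tau e^{-2/a^2}\mu^k$, while
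\[
D_0=d_0,\qquad\mu(1\wedge D_1)\gtrsim e^\la d_1,\qquad\mu^2(1\wedge D_2)\gtrsim e^{2\la}\sum p_i^2\ge d_2(e^\la).
\]
(In this display $D_0$ means $D_k$ with $k=0$; we used $d_1\lesssim\theta$ and $\sum p_i\le8\theta$.) This proves the claim. As $2/a^2\le2\la/C_1$, the right side of \eqref{sum} is nonpositive when $C_1$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Suppose that $Q(u)\le\PP(\eta\ge u)$ for all $u\ge K'(c_1\la_*)$. Since $\eta$ has no atoms, each $\xi$ of Lemma~\ref{lem:lim} then satisfies $\PP(\xi\ge u)\le\PP(\eta\ge u)$ for $u>K'(c_1\la_*)$. We obtain a contradiction for small $c_1$. Let $a_0<1$ be a small absolute constant, and let $\varphi$ be the standard normal density.

\emph{Case 1: $a\le a_0$ and $\theta\ge e^{-1/(4a^2)}$.} Let $k:=\lceil\theta e^{1/(4a^2)}\rceil$ and $u:=k-a-\theta$. Then $u>K'(1/(8a^2))=K'(\la_*/8)$. The derivative of $\PP(\Ga_{b^2}+\tPi_\theta\ge u)$ in $b$ at $b=a$ is
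\[
\frac1a\sum_j\pi_j(\theta)\,q_j\varphi(q_j),\qquad q_j:=\frac{k-j}a-1.
\]
The terms with $j>k$ are negative, and $\pi_{k-l}(\theta)\le(2e^{1/(4a^2)})^l\pi_k(\theta)$. So the sum is at most
\[
\pi_k(\theta)\Big(-\varphi(1)+\sum_{l\ge1}2^le^{l/(4a^2)}\,\frac la\,e^{-(l-a)^2/(2a^2)}\Big),
\]
which is negative for small $a_0$. Thus $\xi=\Ga_{b^2}+\tPi_\theta$, with $b$ slightly less than $a$, gives a contradiction.

\emph{Case 2: $a\le a_0$ and $\theta<e^{-1/(4a^2)}$.} Let $u:=1/4>K'(\la_*/8)$ and $\xi:=\Ga_{a^2-\theta}+\frac12\tPi_{8\theta}$. Keeping only the values $0$ and $1$ of $\Pi_{8\theta}$, we get
\[
\PP(\xi\ge u)\ge e^{-8\theta}\Big[\bPhi\Big(\frac{u+4\theta}{\sqrt{a^2-\theta}}\Big)+4\theta\Big]=\bPhi(u/a)+(4+o(1))\theta
\]
as $a\to0$, uniformly in $\theta$. On the other hand, $\PP(\eta\ge u)\le\bPhi(u/a)+\theta$.

\emph{Case 3: $a>a_0$.} Now $\la_*\lesssim a^{-2/3}$. If $\si\ge c_4^{-3}$, apply Lemma~\ref{lem:latt} with $\la=c_4a^{-2/3}$. Otherwise $\PP(\eta\ge0)\le1-\frac12e^{-\theta}\le1-c$. By \eqref{neg}, $Q(u)>\PP(\eta\ge u)$ at $u=c'\si$ for a small absolute constant $c'$. Since $K'(\la)\le\si^2(e^\la-1)$ and $\si$ is bounded, $\la_u\gtrsim1\gtrsim\la_*$.
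\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:moder}]
For $\la\le1$ we have $\si^2\la\le K'(\la)\le2\si^2\la$. So $\la\le x/\si^2\le c_2$ and $\la s\ge C_2/2$. Let $\Theta:=\E\chi_\la(\Ga_{s^2})$, which is of the order of $1/(\la s)$. Split $\hat\eta$ into many i.i.d.\ parts and apply Lemma~\ref{lem:BE}. This gives
\[
|\E\chi_\la(\hat\eta)-\Theta|\lesssim\mu/s^3\lesssim\vp\la\,\Theta.
\]
As $\vp\la\le\beta x/\si^4$ and $c_2$ is small, by \eqref{tilt} it suffices to show that $\E\chi_\la(\hat S)\le e^D(1+C\vp\la)\Theta$.

For $D>D_0$, with $D_0$ large, this follows from Lemma~\ref{lem:Xi}(i). For $D\le D_0$, Lemma~\ref{lem:Xi}(ii) and Cauchy's estimates give
\[
|\E\hat S|=|(\ln\Xi)'(\la)|\lesssim D/\la,\qquad|\operatorname{Var}\hat S-s^2|=|(\ln\Xi)''(\la)|\lesssim D/\la^2.
\]
The third absolute central moments of the tilted summands add up to at most $8\sum\E|X_i|^3e^{\la X_i}\lesssim\theta+D/\la^3$. By Lemma~\ref{lem:BE},
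\[
\E\chi_\la(\hat S)\le\Theta\big(1+CD/(\la s)+C\vp\la\big),
\]
which is enough when $C_2$ is large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $a\ge1/c_3$ is large and $\la_*=a^{-2/3}$. If $C_2\si\le x<x_0$, then $x\le2C_1\si^2a^{-2/3}\le c_2\si^2$. So the upper bound follows from Theorems~\ref{th:main} and~\ref{th:moder}. For the lower bound, use Lemma~\ref{lem:latt} with $a_0=1$ and $\la=c_4a^{-2/3}$. For large $a$ we have $\la\si\ge c_4a^{1/3}\ge1\vee C_2$, and hence $K'(\la)\ge C_2\si$.
\end{proof}

\subsection{Proofs of the lemmas}\label{sub2}

\begin{proof}[Proof of Lemma~\ref{lem:lim}]
Replace $\Ga_v$ by a normalized sum of $n$ Rademacher r.v.'s. Replace each $\tPi_{m_j}$ by a sum of $n$ centered Bernoulli r.v.'s with parameter $m_j/n$. The second moments of all the summands add up to at most $\si^2$, and their positive-part third moments to at most $\theta+o(1)$. After multiplication by suitable factors tending to $1$, these sums belong to $\Sums$ and converge to $\xi$ in distribution.
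\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dens}]
(i) We have $p(u)=\sum_k\pi_k(\mu)\,a^{-1}\varphi((u+\mu-k)/a)$. So $p\le1/a$, and also $p\lesssim\max_k\pi_k(\mu)\lesssim\mu^{-1/2}$. Now let $0\le u\le3s$. If $\mu\le a^2$, the lower bound follows from $\PP(|\tPi_\mu|\le2a)\ge3/4$. If $\mu>a^2$, the interval $[\mu+u,\mu+u+a+1]$ contains at least $a$ integers $k$. By Stirling's formula, each of them contributes $\gtrsim\mu^{-1/2}/a$.

(ii) The integral is at most $\sqrt\pi/b$. Splitting $\mathbb R$ into the intervals $|t-2\pi j|\le\pi$ shows that it is also $\lesssim(1+1/b)/\sqrt m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
By Selberg's construction (see \cite{vaaler}), for each $r>0$ there is a continuous integrable function $F_r\ge\mathbf I_{[0,r]}$ with $\int F_r=r+2\pi/T$ whose Fourier transform vanishes outside $[-T,T]$. This transform is bounded by $r+2\pi/T$. Hence
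\[
\E F_r(\hat S)\le\Big(r+\frac{2\pi}T\Big)\int_{-T}^T|\phi|,\qquad|\E F_r(\hat S)-\E F_r(\hat\eta)|\le\Big(r+\frac{2\pi}T\Big)\int_{-T}^T|\phi-\psi|.
\]
Also, $\E F_r(\hat\eta)\le\PP(0\le\hat\eta\le r)+(2\pi/T)\sup p$. Now integrate in $r$, using $\chi_\la=\int_0^\infty\la e^{-\la r}\mathbf I_{[0,r]}\,dr$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:BE}]
If $\operatorname{Var}Y\le b^2/2$, the claim is trivial, since $0\le\chi_\nu\le1$. Otherwise, replace $Y$ by a normal r.v.\ with the same mean and variance. As $\chi_\nu$ has total variation $2$, the Berry--Esseen inequality shows that the error is $O(L/b^3)$. The two normal densities differ uniformly by
\[
O\big(|\E Y-\E G|/b^2+|\operatorname{Var}Y-b^2|/b^3\big),
\]
and $\int\chi_\nu=1/\nu\le b$.
\end{proof}

In the remaining proofs we use the Taylor remainders
\[
R_j(z):=e^z-\sum_{m<j}\frac{z^m}{m!}=z^j\int_0^1\frac{(1-q)^{j-1}}{(j-1)!}\,e^{qz}\,dq
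\]
and the function $r(z,h):=h_+^3R_3(z)-R_3(hz)$. For $0<h\le1$,
\begin{equation}\label{r}
r(z,h)=h^3z^4\int_h^1\!\!\int_0^1\frac{q(1-q)^2}2\,e^{vqz}\,dq\,dv.
\end{equation}
For $w>0$, the quantities $R_2(-w)$ and $-R_3(-w)$ are of the orders of $w\wedge w^2$ and $w^2\wedge w^3$, respectively.

\begin{proof}[Proof of Lemma~\ref{lem:Xi}]
Here no summands are removed: $v_0:=\si^2-\sum\E X_i^2$ and $b_0:=\theta-\sum\E(X_i)_+^3$. Let $u_i(z):=\E e^{zX_i}-1=\E R_2(zX_i)$ and
\[
\Delta(z):=K(z)-\sum u_i(z)=v_0z^2/2+b_0R_3(z)+\sum\E r(z,X_i).
\]
Then
\[
\Xi=e^{-\Delta}\prod(1+u_i)e^{-u_i},\qquad D=\Delta(\la)+\sum\big[u_i(\la)-\ln(1+u_i(\la))\big].
\]
Each of $z^2$, $R_3(z)$ and $r(z,h)$ is $z^j$ times the Laplace transform of a nonnegative measure, with $j\le4$. The same holds for $R_2(hz)$ with $j=2$. So all the terms of $D$ are nonnegative, and
\begin{equation}\label{DD}
\Delta(\la)+\sum u_i(\la)\wedge u_i(\la)^2\lesssim D.
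\end{equation}
Further, $D>0$, since either $v_0>0$ or some $u_i(\la)>0$. For $l:=\operatorname{Re}z>0$ we also get
\begin{equation}\label{mod}
|\Delta(z)|\le|z/l|^4\Delta(l),\qquad|u_i(z)|\le|z/l|^2u_i(l).
\end{equation}
The bound on third moments holds because $|\la h|^3e^{\la h}\lesssim r(\la,h)$ for $h<0$.

(i) For complex $u$ one has $\ln|1+u|-\operatorname{Re}u\le|u|^2\wedge2|u|$. So \eqref{DD} and \eqref{mod} give $|\Xi(\la+it)|\le e^{CD}$ for $|t|\le\la$. For such $t$, by \eqref{cf},
\[
|\phi(t)|\le|\phi(t)|^{1/D}\lesssim|\psi(t)|^{1/D}.
\]
Hence $\int_{-\la}^\la|\phi|\lesssim D/s$. This follows from Lemma~\ref{lem:dens}(ii) if $a\ge1$, and from $|\psi(t)|\le e^{-cs^2t^2}$ if $\la\le1$. Now use \eqref{sm1} with $T=\la$.

(ii) Let $D\le D_0$. Then $u_i(\la)\lesssim1$ and $\sum u_i(\la)^2\lesssim D$. At any $z$ where $\max_i|u_i(z)|\lesssim1$, we have
\begin{equation}\label{prod}
|\Xi(z)-1|\le\exp\Big\{|\Delta(z)|+C\sum|u_i(z)|^2\Big\}-1.
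\end{equation}
If $|l-\la|\le\La/2$, then $\Delta(l)\lesssim\Delta(\la)$ and $u_i(l)\lesssim u_i(\la)$. Indeed, for $h\ge0$ the measures above live on $[0,1]$, and for $h<0$ we can use the orders of $R_2(-w)$ and $R_3(-w)$. So (ii) follows from \eqref{mod} and \eqref{prod}.

(iii) Let $\operatorname{Re}z=\la$ and $\rho:=|z|/\la$. Since $|u_i(z)|\le2+u_i(\la)$, inequality \eqref{prod} applies. By \eqref{mod}, its exponent is $\lesssim D\rho^4$. We show that it is also $\lesssim D\rho^3/\La$.

In $\Delta$, only the terms $r(z,h)$ with $h>0$ have $j=4$. If $0<h\le\frac12$, then
\begin{equation}\label{small}
r(\la,h)\ge h^3\big(R_3(\la)-8R_3(\la/2)\big)\gtrsim\La h^3R_3(\la),
\end{equation}
whereas $|r(z,h)|\le2\rho^3h^3R_3(\la)$. If $h>\frac12$, integrate by parts in $q$ in \eqref{r}, and use
\[
\int_0^1(1-q)e^{vq\la}dq\lesssim(1+\la)\int_0^1q(1-q)^2e^{vq\la}dq.
\]
In both cases, $|r(z,h)|\lesssim r(\la,h)\rho^3/\La$.

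Next, split $u_i(z)$ according to whether $X_i>\frac12$. For $\frac12<h\le1$ we have both $|R_2(hz)|\le\rho^2R_2(h\la)$ and
\[
|R_2(hz)|\le2|z|\int_0^1e^{qh\la}dq\lesssim R_2(h\la)\,\rho/\La.
\]
So the square of the first part is $\lesssim u_i(\la)^2\rho^3/\La$ in modulus. For $h\le\frac12$, use $|R_2(hz)|\lesssim e^{\la h_+}(|hz|\wedge|hz|^2)$. By the Cauchy--Schwarz inequality and $\E e^{\la(X_i)_+}\lesssim1$, the squared modulus of the second part is
\[
\lesssim\rho^3\,\E e^{\la(X_i)_+}\big(|\la X_i|^2\wedge|\la X_i|^3\big)\ii{X_i\le\tfrac12}\lesssim\frac{\rho^3}\La\,\E r(\la,X_i).
\]
The last step uses \eqref{small} and $\la^3e^{\la/2}\lesssim R_3(\la)$. Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:term}]
Fix $k$, and write $\nu:=\nu_k$ and $B:=e^{0.6\la}$. Note that $N_0\le Bd_1$, $p_i\le8/B$, and $\E|X_i|=2\E(X_i)_+\le2e^{-0.2\la}$.

\emph{Step 1: values not exceeding $\frac12$.} Let $V_i:=\nu X_i$, and let $\E'$ denote expectation restricted to the event $\{X_i\le\frac12\}$. Put
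\[
A_{ij}:=\E'V_i^je^{V_i},\qquad m_i:=\E X_i\ii{X_i>\tfrac12},\qquad\delta_i:=n_i+e^{0.56\la}g_i.
\]
We have $\E'V_i=-\nu m_i$ and $\nu^3e^{\nu/2}\le e^{0.56\la}$. Taylor expansion gives $\E'|V_i|^3e^{V_i}\lesssim\delta_i$ and
\begin{gather*}
-2\la p_i\le A_{i0}-1\le-p_i-\nu m_i+\tfrac12\E'V_i^2-cn_i+e^{0.56\la}g_i,\\
A_{i1}=-\nu m_i+\E'V_i^2+O(\delta_i),\qquad A_{i2}=\E'V_i^2+O(\delta_i).
\end{gather*}
By the definition of $d_1$, we have $\sum\E X_i^j\ii{X_i>\frac12}=\theta+O(d_1)$ for $j=0,1,2$. In particular, $\sum\E'V_i^2=\nu^2(a^2-v_0+O(d_1))$. Therefore,
\begin{gather}
\sum(A_{i0}-1)\le a^2\nu^2/2-\theta-\nu\theta-cd_0+CBd_1,\label{A0}\\
\Big|\nu\theta+\sum A_{i1}-a^2\nu^2\Big|+\Big|\sum A_{i2}-a^2\nu^2\Big|\lesssim d_0+Bd_1.\label{A12}
\end{gather}
Next,
\[
\alpha_i:=|A_{i0}-1|+|A_{i1}|+A_{i2}\lesssim\la p_i+U_i,\qquad U_i:=\E'(|V_i|\wedge V_i^2)+e^{0.56\la}g_i.
\]
Since $g_i\le1/B$ and $\big(\E'(|V_i|\wedge V_i^2)\big)^2\le\E|V_i|\cdot\E'(|V_i|\wedge|V_i|^3)$, we have
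\begin{equation}\label{U}
U_i\lesssim e^{-0.04\la},\qquad U_i^2\lesssim e^{-0.04\la}\delta_i.
\end{equation}
In particular, all the $\alpha_i$ are small.

Let the $\hat X_i$ be independent, with laws $e^{\nu h}\ii{h\le\frac12}\PP(X_i\in dh)/A_{i0}$. Then $\nu\hat X_i$ has mean $A_{i1}+O(\alpha_i^2)$, variance $A_{i2}+O(\alpha_i^2)$, and third absolute central moment $O(\delta_i)$.

\emph{Step 2: conditioning on the large values.} Fix a set $I$ of $k$ indices and values $h_i\in(\frac12,1]$ for $i\in I$. Put
\[
\zeta:=\theta+N_0-\sum_{i\in I}(1-h_i),\qquad Y:=\zeta+\sum_{i\notin I}\hat X_i.
\]
Given that $X_i=h_i$ for $i\in I$, the probability that $X_i\le\frac12$ for all $i\notin I$ and $N_0+\sum X_i\ge x$ equals
\begin{equation}\label{condprob}
e^{\nu(\zeta-w_k)}\,\E\chi_\nu(Y-w_k)\prod_{i\notin I}A_{i0}.
\end{equation}
Apply Lemma~\ref{lem:BE} to $Y-w_k$ and $\Ga_{a^2}+a^2\nu-w_k$. By Step 1, the error is $\lesssim(a\la)^{-2}(E+\sum_{i\in I}F_i)$, where
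\[
E:=d_0+\la Bd_1+\la^2\sum p_i^2,\qquad F_i:=\la(1-h_i)+\alpha_i.
\]
Also, $\prod_{i\notin I}A_{i0}\le\exp\{\sum_i(A_{i0}-1)+2\la\sum_{i\in I}p_i\}$. By \eqref{A0} and \eqref{gauss}, the probability \eqref{condprob} is at most
\begin{equation}\label{cond2}
\frac{k!}{\theta^k}\,e^{-cd_0+C\la Bd_1}\Big[P_k^*+\frac{C\tau_k}{a\la}\Big(E+\sum_{i\in I}F_i\Big)\Big]\prod_{i\in I}e^{2\la p_i-\nu(1-h_i)}.
\end{equation}

\emph{Step 3: averaging over the large values.} Let $(\iota,H)$ be a random pair with
\[
\PP(\iota=i,\,H\in dh)=h^3\,\PP(X_i\in dh)/\theta\qquad(h>\tfrac12).
\]
With the remaining probability, which is $(b_0+\sum g_i)/\theta$, let $\iota=0$. Put
\[
W:=H^{-3}e^{2\la p_\iota-\nu(1-H)},\qquad F:=\la(1-H)+\alpha_\iota,
\]
with $W=F=0$ if $\iota=0$. Take $k$ independent copies of the pair. Let $\mathcal C_k$ be the event that no nonzero index occurs twice, and let $G_k:=\E\mathbf I_{\mathcal C_k}W_1\cdots W_k$. Integrating \eqref{cond2} over the $h_i$ and summing over $I$, we get
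\begin{equation}\label{Pk}
P_k\le e^{-cd_0+C\la Bd_1}\Big[G_kP_k^*+\frac{C\tau_k}{a\la}\big(G_kE+kG_{k-1}\E WF\big)\Big],
\end{equation}
where the last term is absent for $k=0$.

For $\iota\ne0$ we have $W\le(1+C\la p_\iota)e^{-\la(1-H)/2}$. Hence
\[
\E W^2\le1-\frac{cd_1}\theta+\frac{C\la}\theta\sum p_i^2,\qquad\E WF\lesssim\frac1\theta\Big(d_1+\la\sum p_i^2+\sum p_iU_i\Big).
\]
Mallows' inequality \cite{mallows} states that multinomial counts $Z_i$ satisfy $\PP(Z_i\le z_i\ \forall i)\le\prod\PP(Z_i\le z_i)$. Let $r_i:=\PP(\iota=i)$, so that $r_i\ge p_i/(8\theta)$. For $k\ge1$ we obtain
\[
\PP(\mathcal C_k)\le\prod_i(1-r_i)^{k-1}\big(1+(k-1)r_i\big)\le\exp\Big\{-c\,d_2\Big(\frac{k-1}\theta\Big)\Big\}.
\]
By the Cauchy--Schwarz inequality,
\[
e^{-cd_0}G_k\le\exp\Big\{-cD_k+C\la\frac k\theta\sum p_i^2\Big\},
\]
with a possibly smaller $c$ on the right. Since $D_{k-1}\ge D_k/4-C$, a bound of the same form holds for $e^{-cd_0}G_{k-1}$, up to a constant factor.

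It remains to collect the small terms. We have $Bd_1\le e^{-0.4\la}d'$. As $p_i\le8/B$, we also have $e^\la\sum p_i^2\le8e^{-0.6\la}d'$. Since $k/\theta=e^\la k/\mu$, it follows that
\[
C\la Bd_1+C\la\frac k\theta\sum p_i^2\le\ell_kd'.
\]
If $e^\la p_i\ge1$, then \eqref{U} gives $e^\la p_iU_i\lesssim e^{-0.04\la}e^\la p_i$. Otherwise it gives
\[
e^\la p_iU_i\le e^{-0.02\la}(e^\la p_i)^2+e^{0.02\la}U_i^2\lesssim e^{-0.02\la}\big((e^\la p_i)^2+\delta_i\big).
\]
So $e^\la\sum p_iU_i\lesssim e^{-0.02\la}d$, and therefore
\[
E+k\E WF\lesssim D_k^\circ+e^{-0.02\la}(1+k/\mu)\,d.
\]
Substituting these bounds into \eqref{Pk} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:latt}]
We compare $\eta$ with a lattice r.v.\ that has the same first three moments. Note that $\la\le1$. Let $x:=K'(\la)$, $h:=\vp\wedge\frac12$, $m:=a^2/(h^2(1-h))$, and
\[
\xi:=h\tPi_m+\tPi_{\theta-mh^3},
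\]
with independent terms. The second term vanishes if $\vp\le\frac12$. So in all cases $\xi$ lives on a lattice of span $h$. Let $\lfloor u\rfloor_h$ be the largest point of this lattice not exceeding $u$, and write $g(X):=\E(X-x)_+^4$.

The cumulant generating function of $\xi$ is $K(z)-m\,r(z,h)$. By \eqref{r}, $m\,r(z,h)=z^4\int e^{wz}\varrho(dw)$, where $\varrho\ge0$ lives on $[0,1]$ and has mass $a^2h/24$. For $0\le q\le1$, let $\xi_q$ have the cumulant generating function $K(z)-q\,m\,r(z,h)$. Each $\xi_q$ is of the form considered in Lemma~\ref{lem:lim}, and
\[
\E e^{z\eta}-\E e^{z\xi}=m\,r(z,h)\int_0^1\E e^{z\xi_q}\,dq.
\]
Divide by $z^5$ and invert the Laplace transforms. This gives
\[
g(\eta)-g(\xi)=24\int_0^1\!\!\int\PP(\xi_q+w>x)\,\varrho(dw)\,dq\le a^2h\,Q(x-1).
\]

The density of $\eta$ at $x+u$ is $\PU(x)e^{-\la u}p(u)$. Put $Z:=\PU(x)/(\la^5s)$. By Theorem~\ref{th:pin} and Lemma~\ref{lem:dens}(i),
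\[
Q(x-1)\le\la^3\E(\eta-x+2/\la)_+^3\lesssim\la^4Z,\qquad g(\eta)\lesssim Z.
\]
Since $1/\la\le s$ and $h\le1/(2\la)$, the lower bound in Lemma~\ref{lem:dens}(i) gives
\[
g(\eta)-g(\lfloor\eta\rfloor_h)\gtrsim\frac{\PU(x)}{\la^3s}\int_{x+1/\la}^{x+3/\la}(u-\lfloor u\rfloor_h)\,du\gtrsim h\la Z.
\]

Now suppose that $Q(u)\le(1+\delta)\PP(\eta\ge u)$ for all $u>x$, where $\delta\ge0$. By Lemma~\ref{lem:lim} and the continuity of the law of $\eta$, the same bound holds for $\PP(\xi\ge u)$. Applying it at the lattice points gives $g(\xi)\le(1+\delta)g(\lfloor\eta\rfloor_h)$. Hence
\[
g(\eta)-g(\lfloor\eta\rfloor_h)\le g(\eta)-g(\xi)+\delta g(\eta),
\]
and so $h\la\lesssim a^2h\la^4+\delta$. Since $a^2\la^3\le c_4^3$ and $h\ge\vp/2$, this forces $\delta>c_4\vp\la$ when $c_4$ is small enough.
\end{proof}

\end{document}
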